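\documentclass[11pt]{amsart}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

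\title[Sharp affine rigidity]{Sharp affine rigidity for weighted composition operators on holomorphic function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an infinite-dimensional quasi-Banach space of entire functions on $\C^d$, and consider the bounded weighted composition operators on $V$ with zero-free weights. We prove that all their symbols are affine as soon as the linear parts of the invertible affine symbols leave no nonempty proper algebraic subset of $\PP^{d-1}$ invariant. No condition on the jets of $V$ is needed, and two suitable affine symbols suffice. Conversely, every bounded matrix semigroup with such an invariant subset acts on a Hilbert space of entire functions that contains the polynomials and admits a non-affine symbol. This disproves a conjecture of Ishikawa and establishes its corrected form. We also remove the graded nondegeneracy hypothesis from Ishikawa's theorem on periodic points, by showing that the restriction of the function space to an unstable manifold is finite-dimensional unless the weight vanishes identically there.
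\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper, we ask when the boundedness of a weighted composition operator
\[
uC_f:h\mapsto u\cdot(h\circ f)
\]
on an abstract space of holomorphic functions forces the symbol $f$ to be affine. Ishikawa \cite{I23,I26} approached this question through the multipliers of periodic points. We strengthen his local theorem, and we find the exact condition on the linear symmetries of the space under which affine rigidity holds in several variables.

Throughout, $X$ is a connected complex manifold, $V\subset\cO(X)$ is a quasi-Banach space with continuous inclusion, $f:X\to X$ is holomorphic, and $u\in\cO(X)$. If $Z$ is a subset of $X$, or a possibly formal germ of a submanifold, then $V|_Z$ is the space of restrictions to $Z$ of elements of $V$. We say that $V$ satisfies the \emph{graded condition} at $p$ if, for infinitely many $n$, every nonzero homogeneous polynomial of degree $n$ is the leading Taylor term at $p$ of an element of $V$. This is \cite[Assumption~1.2]{I26}. It holds when $V$ contains the polynomials.

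Let $p$ be a periodic point of period $r$, and put $u_r:=\prod_{j=0}^{r-1}u\circ f^j$. The main theorem of \cite{I26} assumes that $u_r(p)\ne0$ and that a variant of the graded condition holds. It concludes that the eigenvalues of ${\rm d}(f^r)_p$ have modulus at most $1$ if $uC_f$ is bounded, and less than $1$ if $uC_f$ is compact. Let $M^u_p$ be the local unstable manifold of $f^r$ at $p$, and $M^{cu}_p$ its formal center-unstable manifold. Our first result makes no assumption on $V$.

\begin{theorem}[boundedness and compactness]\label{thm:local}
Let $p$ be a periodic point of $f$ of period $r$.
\begin{enumerate}[label={\rm (\arabic*)}]
\item If $uC_f$ is bounded on $V$ and $u_r\not\equiv0$ on $M^u_p$, then $V|_{M^u_p}$ is finite-dimensional. If in addition $u_r(p)=0$, then $V|_{M^u_p}=\{0\}$.
\item If $uC_f$ is compact on $V$ and $u_r(p)\ne0$, then $V|_{M^{cu}_p}$ is finite-dimensional.
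\end{enumerate}
\end{theorem}

This contains \cite[Theorems~1.3 and~1.7]{I26}, and the condition on $u_r$ in (1) cannot be dropped; see Remark~\ref{rem:recover} and Example~\ref{ex:weight}.

\medskip
Now let $X=\C^d$. Denote by $\cS(V)$ the semigroup of holomorphic maps $f$ such that $uC_f$ is bounded on $V$ for some zero-free $u$. As in \cite{I26}, let $\cG_d(V)\subset{\rm GL}_d(\C)$ be the semigroup of linear parts of the invertible affine maps in $\cS(V)$.

For $d=1$ and $\dim V=\infty$, every element of $\cS(V)$ is affine \cite[Corollary~1.8]{I26}. For $d\ge2$, the same is proved in \cite[Theorem~1.4]{I26} under two hypotheses: the graded condition holds at every point, and $\cS(V)$ contains all the maps $aU$ with $0<a<1$ and $U\in{\rm SU}(d)$. Ishikawa conjectured \cite[Remark~5.1]{I26} that the second hypothesis can be weakened to
\begin{equation}\label{eq:span}
\operatorname{span}\cG_d(V)={\rm M}_d(\C).
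\end{equation}
He proved this for polynomial automorphisms of $\C^2$ \cite[Theorem~1.9]{I26}.

By Burnside's theorem, \eqref{eq:span} says that $\cG_d(V)$ preserves no nonempty proper \emph{linear} subspace of $\PP^{d-1}$. The right condition turns out to involve all algebraic subsets. We call a set $\cG\subset{\rm GL}_d(\C)$ \emph{projectively minimal} if the only algebraic sets $Z\subset\PP^{d-1}$ with $AZ\subset Z$ for all $A\in\cG$ are $\emptyset$ and $\PP^{d-1}$. Our main theorem is the following.

\begin{theorem}[affine rigidity]\label{thm:main}
Let $d\ge2$, and let $V\subset\cO(\C^d)$ be an infinite-dimensional quasi-Banach space with continuous inclusion. Assume that $\cG_d(V)$ is projectively minimal. If $uC_f$ is bounded on $V$ for some zero-free $u$, then $f$ is affine.
\end{theorem}

Thus the graded condition is reduced to $\dim V=\infty$, and the continuous family $aU$ can be replaced by two affine maps. It is enough that their linear parts be nonzero multiples, however small, of two matrices generating a Zariski dense subgroup of ${\rm SL}_d(\C)$. The translation parts and the zero-free weights are arbitrary. For $d=2$, the hypothesis says that $\cG_2(V)$ preserves no nonempty finite subset of $\PP^1$.

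Projective minimality cannot be weakened.

\begin{theorem}[converse]\label{thm:converse}
Let $\cG\subset{\rm GL}_d(\C)$ be a bounded semigroup that is not projectively minimal. Then there are a reproducing kernel Hilbert space $V$ of entire functions containing all polynomials and a non-affine polynomial map $f$ such that $C_f$ and all $C_A$, $A\in\cG$, are bounded on $V$.
\end{theorem}

So a bounded matrix semigroup forces affine rigidity if and only if it is projectively minimal. The real orthogonal group ${\rm O}(d)$ spans ${\rm M}_d(\C)$ and preserves a quadric, so the conjecture is false for every $d\ge2$. It fails even for automorphisms.

\begin{theorem}[automorphisms]\label{thm:auto}
For every $d\ge2$ there are a Banach space $V\subset\cO(\C^d)$ with continuous inclusion, containing all polynomials, and a non-affine holomorphic automorphism $f$ of $\C^d$ such that $C_f$ and all $C_{aU}$, with $0<a\le1$ and $U\in{\rm O}(d)$, are bounded on $V$. If $d\ge3$, then $f$ can be taken to be a polynomial automorphism.
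\end{theorem}

In particular, \cite[Theorem~1.9]{I26} does not extend to higher dimensions.

\medskip
Affine rigidity is known for many concrete spaces; see \cite{CMS,SS17,IIS22} and, for recent work on Fock and Paley--Wiener spaces, \cite{CCKT,HHT,LLYZ}. Those proofs use the norm or the kernel of the space. For general spaces, the closest results that we know are those of \cite{I23,I26}, and we take two ideas from them. One is the jet filtration used for Theorem~\ref{thm:local}. The other is to send a point where $|f|$ is maximal back to itself by a linear symbol \cite[Lemma~4.1]{I26}.

The new difficulty is that the semigroup of affine symbols may be countable and strongly contracting. It then has only finitely many useful elements at each scale, and their images may cluster on a Cantor set of directions that misses the maximum points of $|f|$. We therefore run a Wiman--Valiron argument \cite{Hay} on this Cantor set. Siu's theorem \cite{Siu} shows that the set is thick enough for the purpose, and the Solovay--Kitaev theorem \cite{DN,Kup} deals with the directions in which there is no contraction. Theorem~\ref{thm:main} keeps the assumption of \cite{I26} that the weight has no zeros; see Remark~\ref{rem:zeros}.

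Section~\ref{sec:local} contains the proof of Theorem~\ref{thm:local}, and Section~\ref{sec:det} gives a form of it that needs no periodic point. In Section~\ref{sec:affine} we split Theorem~\ref{thm:main} into an isometric case and a contracting case, which are treated in Sections~\ref{sec:isom} and~\ref{sec:contr}. Theorems~\ref{thm:converse} and~\ref{thm:auto} are proved in Section~\ref{sec:counter}. The letter $C$ denotes positive constants that may change from line to line, and $|\cdot|$ is a Hermitian norm on $\C^d$.

\section{Local rigidity at periodic points}\label{sec:local}

Put $g:=f^r$. The manifolds $M^u_p$ and $M^{cu}_p$ are the $g$-invariant formal submanifolds through $p$ tangent to the sums of the generalized eigenspaces of ${\rm d}g_p$ with $|\alpha|>1$ and $|\alpha|\ge1$, respectively. They are found degree by degree as graphs, since no product of tangential eigenvalues is a normal eigenvalue. By the unstable manifold theorem, $M^u_p$ is convergent.

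\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $T:=(uC_f)^r=u_rC_g$, and let $M$ be the manifold in question. We may assume that $\dim M>0$. Let $\mathfrak n$ be the maximal ideal of its local ring, and put $V_n:=\{h\in V:h|_M\in\mathfrak n^n\}$. These subspaces are closed, $T$-invariant and of finite codimension, and $V|_M\cong V/\bigcap_nV_n$. Their annihilators $V_n^\perp$ in the Banach space $V'$ are finite-dimensional and $T'$-invariant. Since $V_n/V_{n+1}$ embeds in $\mathfrak n^n/\mathfrak n^{n+1}$, every eigenvalue of $T'$ on $V_{n+1}^\perp/V_n^\perp$ has the form
\begin{equation}\label{eq:eig}
u_r(p)\,\alpha_1\cdots\alpha_n,
\end{equation}
where the $\alpha_i$ are eigenvalues of $D:={\rm d}(g|_M)_p$.

Suppose that $u_r(p)\ne0$. In case (1), the numbers \eqref{eq:eig} exceed $\|T\|$ in modulus for large $n$. Hence $V_n=V_{n+1}$ for large $n$, as required. In case (2), $T'$ is compact by the Arzel\`a--Ascoli theorem. Its generalized eigenvectors for eigenvalues of modulus at least $|u_r(p)|$ therefore span a finite-dimensional space, and this space contains every $V_n^\perp$.

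It remains to treat (1) when $u_r(p)=0$. Suppose that $h|_M\ne0$ for some $h\in V$. In coordinates on $M$, let $P$ and $Q$ be the leading homogeneous terms of $u_r|_M$ and $h|_M$, so that $\deg P\ge1$. The leading term of $(T^nh)|_M$ is
\[
R_n=(Q\circ D^n)\prod_{j=0}^{n-1}P\circ D^j .
\]
It has degree $O(n)$, so Cauchy's estimate gives $|R_n|\le C^n$ on the unit sphere. For nonzero homogeneous polynomials of a fixed degree, the spherical mean of $\log|\cdot|$ differs from its maximum by a bounded amount. As $D$ is expanding, the mean of $\log|P\circ D^j|$ is at least $j/C-C$, and that of $\log|Q\circ D^n|$ is bounded below. So the mean of $\log|R_n|$ grows quadratically in $n$, a contradiction.
\end{proof}

\begin{remark}\label{rem:recover}
Under the hypotheses of \cite[Theorem~1.3]{I26}, let $\xi$ be an eigencovector of ${\rm d}g_p$ with eigenvalue $|\alpha|>1$ (resp.\ $|\alpha|\ge1$). Then $\xi^n$ is the leading term of an element of $V$ for infinitely many $n$. Since $\xi$ is nonzero on the tangent space of $M^u_p$ (resp.\ $M^{cu}_p$), this contradicts Theorem~\ref{thm:local}. If $\dim X=1$ and $p$ is repelling, then $V|_{M^u_p}\cong V$, which gives \cite[Theorem~1.7]{I26}.
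\end{remark}

\begin{example}\label{ex:weight}
Let $V\subset\cO(\C^2)$ be the Hilbert space with orthogonal basis $z^aw^b$ and $\|z^aw^b\|=2^{a^2-ab+b^2}$. Let $f(z,w)=(2z,w/4)$ and $u=w$. Then $uC_f(z^aw^b)=2^{a-2b}z^aw^{b+1}$, so $\|uC_f\|=2$. Here $V$ contains all polynomials, the origin is a saddle, and $u$ vanishes on $M^u_0=\{w=0\}$.
\end{example}

\section{Expansion along bounded orbits}\label{sec:det}

From now on $X=\C^d$. For $g\in\cS(V)$ and $Z\subset\C^d$ we have
\begin{equation}\label{eq:mono}
\dim V|_{g(Z)}\le\dim V|_Z ,
\end{equation}
because $vC_g$, with $v$ zero-free, takes functions independent on $g(Z)$ to functions independent on $Z$. Define
\[
\Delta_N(z_1,\dots,z_N):=\sup\bigl\{|\det(h_i(z_j))|:\|h_1\|_V,\dots,\|h_N\|_V\le1\bigr\}.
\]
The unit ball of $V$ is a normal family, so $\Delta_N$ is continuous. It vanishes on $Z^N$ if and only if $\dim V|_Z<N$. The next proof uses the familiar estimate for interpolation determinants; compare \cite{BP}.

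\begin{lemma}\label{lem:det}
Let $\cF\subset\cS(V)$ be finite, let $Q\subset\C^d$ be compact, and let $0<\theta<1$. There is an $N$ with the following property. Suppose that $Z_n\subset Q$ has diameter $O(\theta^n)$, and that $Z_n'$ is obtained from $Z_n$ by applying $n$ maps of $\cF$ in turn, with all images contained in $Q$. Then the supremum of $\Delta_N$ on $(Z_n')^N$ tends to $0$.
\end{lemma}

\begin{proof}
If $vC_g$ is bounded, then
\[
\Delta_N(g(z_1),\dots,g(z_N))\prod_j|v(z_j)|\le\|vC_g\|^N\Delta_N(z_1,\dots,z_N).
\]
So each step multiplies $\Delta_N$ by at most $\kappa^N$, where $\kappa$ depends only on $\cF$ and $Q$. Let $e(N)$ be the least possible sum of the degrees of $N$ distinct monomials in $d$ variables. Then $e(N)/N\to\infty$. The function $t\mapsto\det(h_i(z+t\zeta_j))$ vanishes to order at least $e(N)$ at $t=0$. By the Schwarz lemma, $\Delta_N=O(\theta^{ne(N)})$ on $Z_n^N$. Choose $N$ with $\kappa^N\theta^{e(N)}<1$.
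\end{proof}

We call $V$ \emph{nondegenerate} if $\dim V|_Z=\infty$ for every infinite compact set $Z$. A path is a continuous map from a compact interval to $\C^d$, and a subpath is its restriction to a subinterval.

\begin{lemma}\label{lem:paths}
Let $\cF\subset\cS(V)$ be finite. Let $\cA$ be a family of paths that lie in a common compact set and have diameters bounded below by a positive constant. Assume that $\cA$ contains an affinely parametrized segment, and that every path in $\cA$ has two non-overlapping subpaths, each of which is mapped to a path in $\cA$ by some element of $\cF$. Then $V$ is not nondegenerate.
\end{lemma}

\begin{proof}
Start from the segment $\sigma$, and always choose the shorter of the two parameter intervals. This gives nested intervals $I_n$ of length $O(2^{-n})$ and maps $g_n\in\cF$ with $g_n\circ\dots\circ g_1\circ\sigma|_{I_n}\in\cA$. A subsequence of the images of these paths converges in the Hausdorff metric to a connected compact set $Z$ of positive diameter. By Lemma~\ref{lem:det}, $\Delta_N=0$ on $Z^N$ for some $N$.
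\end{proof}

\section{The semigroup of affine symbols}\label{sec:affine}

In Sections~\ref{sec:affine}--\ref{sec:contr} we assume that $d\ge2$, that $\dim V=\infty$, and that $\cG_d(V)$ is projectively minimal. Note that $V$ contains functions of arbitrarily large finite order of vanishing at any given point. We write $L(\gamma)$ for the linear part of an affine map $\gamma$.

The Zariski closure of the semigroup of invertible affine maps in $\cS(V)$ is an algebraic group. Let $G$ be its identity component, and put $\Gamma:=G\cap\cS(V)$. Then $\Gamma$ is Zariski dense in $G$. An algebraic group acting on $\PP^{d-1}$ has a closed orbit, so minimality implies that the whole closure acts transitively. Hence so does $L(G)$, since it has finite index. In particular $L(G)$ is irreducible and reductive, and $L(\Gamma)$ spans ${\rm M}_d(\C)$. We need two more facts.

\begin{enumerate}[label={\rm (G\arabic*)}]
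\item\label{G1} \emph{If the origin is the unique fixed point of some $\gamma\in\Gamma$, then $L(G)\subset G$.} Indeed, the translations in $G$ form an $L(G)$-invariant subspace. Either $G$ contains all translations, or $G\cong L(G)$ is reductive and has a fixed point, which must be the origin.
\item\label{G2} \emph{There is a nonempty Zariski open set $\Omega\subset L(G)$ of diagonalizable matrices without the eigenvalue $1$.} Indeed, $\PP^{d-1}$ is a flag variety of $L(G)$, so the Weyl group permutes the fixed points of a maximal torus transitively. Hence all weights of the torus on $\C^d$ are conjugate, and none is trivial. Moreover, regular semisimple elements form a dense open set.
\end{enumerate}

The following renormalization lemma lets us pass from Zariski density to statements about holomorphic functions.

\begin{lemma}\label{lem:renorm}
Let $A$ be an invertible linear map of a finite-dimensional space $\cX$ with spectral radius less than $1$. Let $Y\subset\cX$ be a smooth irreducible locally closed algebraic subvariety with $0\in Y=AY$. Let $\varphi$ be holomorphic near $0\in\cX$, with nonzero germ on $Y$.
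\begin{enumerate}[label={\rm (\arabic*)}]
\item Every sequence of integers $m\to\infty$ has a subsequence along which suitable multiples of $\varphi\circ A^m$ converge pointwise on $Y$ to a polynomial $P$ with $P|_Y\ne0$. If $Y=\cX$, then $\ord_0P\ge\ord_0\varphi$.
\item If $Z\subset Y$ is Zariski dense and $AZ\subset Z$, then $\varphi$ does not vanish identically on $Z$ near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a compact neighborhood $B$ of $0$ in $Y$. For large $m$, the set $A^mB$ contains the ball of radius $C^{-m}$ about $0$ in $Y$. Since $\varphi|_Y$ has finite order, $\mu_m:=\sup_B|\varphi\circ A^m|\ge C^{-m}$. If $\varphi_0$ is a Taylor polynomial of $\varphi$ of sufficiently large degree, then $(\varphi-\varphi_0)\circ A^m=o(\mu_m)$ on compact subsets of $\cX$. The restrictions to $Y$ of the polynomials $\varphi_0\circ A^m/\mu_m$ lie in a finite-dimensional space on which $\sup_B|\cdot|$ is a norm, and their norms tend to $1$. This gives (1). If (2) failed, then $P$ would vanish on $Z$.
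\end{proof}

\begin{lemma}\label{lem:bounded}
The semigroup $L(\Gamma)$ is bounded.
\end{lemma}

\begin{proof}
We first show that every $A\in L(\Gamma)\cap\Omega$ has spectral radius at most $1$. Choose the origin so that $A\in\Gamma$. Write $\C^d=E^u\oplus E^c\oplus E^s$ according as the eigenvalues have modulus greater than, equal to or less than $1$, and suppose that $E^u\ne0$. Let $Z$ be the translate of the unit ball of $E^u$ by $a\in E^c$, where $|a|\le1$. Apply Lemma~\ref{lem:det} to $Z_n=A^{-n}Z$. Together with the identity theorem, it gives an $N$ such that $\dim V|_{a+E^u}<N$ for all $a\in E^c$.

Consider flags $(P,E)$, where $P$ is an affine subspace of dimension $\dim(E^u\oplus E^c)$ and $E$ is a linear subspace of dimension $\dim E^u$ parallel to $P$. Call the flag \emph{small} if $\dim V|_{z+E}<N$ for all $z\in P$. The flag $x_0=(E^u\oplus E^c,E^u)$ is small, and by \eqref{eq:mono} so is every flag in $\Gamma x_0$. Writing flags as graphs gives a Zariski open chart
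\[
\cX=\Aff(E^u\oplus E^c,E^s)\times\Hom(E^u,E^c)
\]
with origin $x_0$, on which $A$ acts linearly with spectral radius less than $1$. The small flags in $\cX$ are the common zeros of a family of entire functions, namely determinants $\det(h_i(z_j))$. Apply Lemma~\ref{lem:renorm}(2) with $Y=Gx_0\cap\cX$ and $Z=\Gamma x_0\cap\cX$. It shows that these functions vanish on $Y$. By continuity, every flag in $Gx_0$ is small.

By \ref{G1} and transitivity, $\dim V|_\ell<N$ for every line $\ell$ through the origin. But $N$ functions with distinct orders at the origin keep their orders on a generic such line. This contradiction proves the first assertion.

For each $A\in L(G)$, Zariski density provides a basis $\mathcal B\subset L(\Gamma)$ of ${\rm M}_d(\C)$ with $A\mathcal B\subset\Omega$. This condition is Zariski open in $A$, so finitely many bases suffice for all $A$. If $A\in L(\Gamma)$, then $|\tr(AS)|\le d$ for all $S$ in one of these bases. Hence $L(\Gamma)$ is bounded.
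\end{proof}

The next lemma rests on the standard analysis of elements of minimal rank in a matrix semigroup; see \cite[Chapter~3]{RR}, and \cite{PV} for the unitary alternative.

\begin{lemma}\label{lem:dichotomy}
For a suitable origin and Hermitian norm, one of the following holds.
\begin{enumerate}[label={\rm (\Roman*)}]
\item\label{caseI} $L(\Gamma)\subset{\rm U}(d)$.
\item\label{caseII} There are a linear map $A\in\Gamma$, an $A$-invariant orthogonal splitting $\C^d=W\oplus W'$ with projection $\pi$ onto $W\ne0$, and a projectively minimal compact group $K\subset{\rm U}(W)$ with the following properties. First,
\[
A|_W=\rho U_0,\qquad U_0\in K,\qquad\|A|_{W'}\|<\rho<1 .
\]
Second, every $\pi L(\gamma)|_W$ with $\gamma\in\Gamma$ is a nonnegative multiple of an element of $K$, and the nonzero ones, after normalization, are dense in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the closure of $\mathbb R_{>0}L(\Gamma)$ in ${\rm M}_d(\C)$, and let $P\in\mathcal L$ have the least positive rank $k$. If $0\in\overline{L(\Gamma)}$, take $B_n\in L(\Gamma)$ with $B_n\to0$ and $B_n/\|B_n\|\to B$. Otherwise take $B_n=B=I$. Since $L(\Gamma)$ spans, there are $A_1,A_2\in L(\Gamma)$ such that $Q:=PA_1BA_2$ has nonzero trace. All powers of $Q$ have rank $k$, so $Q$ has exactly $k$ nonzero eigenvalues. Approximate $Q$ by a multiple of $A:=A_0A_1B_nA_2$ with $A_0\in L(\Gamma)$. Then $k$ eigenvalues of $A$ have larger modulus than all the others. If $0\in\overline{L(\Gamma)}$, we can also arrange that $\|A\|<1$, by Lemma~\ref{lem:bounded}.

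Let $W\oplus W'$ be the corresponding spectral splitting, with $\dim W=k$ and projection $\pi$ onto $W$. Every limit point of $A^n/\|A^n\|$ belongs to $\mathcal L$ and kills $W'$, so it is invertible on $W$. Hence $A|_W=\rho U_0$, where $\rho>0$ and the positive and negative powers of $U_0$ are bounded. It follows that $\pi$ is a limit point of $\rho^{-n}A^n$, so $\pi\in\mathcal L$.

All nonzero elements of the closed semigroup $\pi\mathcal L\pi$ are invertible on $W$. Those whose determinant on $W$ has modulus $1$ therefore form a compact subsemigroup $K$ of ${\rm GL}(W)$, which is a group. Choose the norm so that $K$ is unitary, $W\perp W'$ and $\|A|_{W'}\|<\rho$. Suppose that a $K$-invariant algebraic cone $Z\subset W$ contains a vector $v\ne0$. Then $\pi Sv\in Z$ for all $S\in L(\Gamma)$, hence for all $S\in L(G)$, and so $Z=W$. Thus $K$ is projectively minimal. If $0\in\overline{L(\Gamma)}$, we obtain \ref{caseII} by placing the origin at the fixed point of an element of $\Gamma$ with linear part $A$.

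Suppose that $0\notin\overline{L(\Gamma)}$. Then $\rho=1$ and $\pi\in\overline{L(\Gamma)}$. For $S\in L(\Gamma)$, the powers of $\pi S\pi$ are bounded and bounded away from $0$, so $\pi S|_W$ is unitary. This condition is real algebraic, so it holds on the real Zariski closure of $L(\Gamma)$, which is a group. On this group the maps $S\mapsto\pi A_1SA_2\pi$ are bounded for all $A_1,A_2\in L(\Gamma)$, hence for all $A_1,A_2\in{\rm M}_d(\C)$. So the group is bounded, and \ref{caseI} holds.
\end{proof}

We also need a version of the Solovay--Kitaev theorem without inverses and with a prescribed number of occurrences of each letter. The passage through an averaging operator is well known; compare \cite{Var}.

\begin{lemma}\label{lem:SK}
Let $k\ge2$, and let $K\subset{\rm U}(k)$ be a projectively minimal compact group. Then $K$ is transitive on the unit sphere. Moreover, there are $\eps_0>0$ and constants $C_J$ with the following property. Let $a_1,\dots,a_J$ be an $\eps_0$-net of $K$, let $0<\eps<1/3$, and let $n\ge C_J(\log1/\eps)^{C_J}$. For all unit vectors $v,w$ there is a product $U$ of the $a_i$, in which each index occurs exactly $n$ times, such that $|Uv-w|<\eps$.
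\end{lemma}

\begin{proof}
As above, the complexification of the identity component $K^0$ is transitive on $\PP^{k-1}$. By the Iwasawa decomposition, so is $K^0$. The center of $K^0$ is then scalar, so the semisimple group $K_s:=[K^0,K^0]$ is transitive on $\PP^{k-1}$. A $K_s$-orbit in the sphere that is not the whole sphere would be a connected finite covering of $\PP^{k-1}$, hence a section of the Hopf fibration. No such section exists, so $K_s$ is transitive on the sphere.

The Solovay--Kitaev theorem \cite{DN,Kup} gives $\eps_1$ and $C$ such that, for any $\eps_1$-net of $K_s$, the words of length at most $C(\log1/\delta)^C$ in the net and its inverses form a $\delta$-net. We recall why the constants do not depend on the net. An element within $\delta$ of the identity is, up to $O(\delta^{3/2})$, a product of $\dim K_s$ commutators of elements within $O(\delta^{1/2})$ of the identity. Moving these elements by $\delta$ changes the product by $O(\delta^{3/2})$. So words of bounded length in a symmetric $\delta$-net form an $O(\delta^{3/2})$-net, and one iterates.

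Every element of $K_s$ is a commutator \cite{Goto}. Hence, if $\eps_0$ is small, the elements $a_ia_ja_i^{-1}a_j^{-1}$ with $a_i,a_j\in K^0$ form an $\eps_1$-net of $K_s$. Let $b$ run over the $J!$ products of $a_1,\dots,a_J$ in all orders, and let $P\varphi$ be the average of the functions $\varphi\circ b$. In $L^2$ of the sphere, with normalized measure,
\begin{equation}\label{eq:var}
\|\varphi\|^2-\|P\varphi\|^2=\frac1{2(J!)^2}\sum_{b,b'}\|\varphi\circ(bb'^{-1})-\varphi\|^2 .
\end{equation}
Each of the above commutators occurs among the $bb'^{-1}$.

Let $\varphi$ be $1$-Lipschitz with mean zero and $\|\varphi\|\ge\delta$. Its average over $K_s$ is zero, so some element of $K_s$ moves it by at least $\|\varphi\|$. A word of length $\ell\le C(\log2/\delta)^C$ in the commutators then moves it by at least $\|\varphi\|/2$. So one commutator moves it by at least $\|\varphi\|/(2\ell)$, and \eqref{eq:var} gives $\|P\varphi\|\le(1-C^{-1}\ell^{-2})\|\varphi\|$, with $C$ depending on $J$. The operator $P$ preserves means and does not increase Lipschitz constants. Hence $\|P^n\varphi\|\le\delta$ for $n\ge C\ell^2\log(2/\delta)$, and then $\sup|P^n\varphi|\le C\delta^{2/(2k+1)}$.

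Apply this to $\psi(x)=\max(0,\eps-|x-w|)$ minus its mean, which is at least $\eps^{2k}/C$. Taking $\delta$ to be a large power of $\eps$, we get $P^n\psi(v)>0$. This is the assertion.
\end{proof}

\section{The isometric case}\label{sec:isom}

In this section we assume \ref{caseI}. The closure $K$ of $L(\Gamma)$ is a projectively minimal compact group.

\begin{lemma}\label{lem:euclid}
Either $\Gamma$ has a common fixed point, or its closure $\overline\Gamma$ is $K\ltimes\C^d$.
\end{lemma}

\begin{proof}
Given $\gamma\in\Gamma$, choose $\gamma'\in\Gamma$ with $L(\gamma\gamma')\in\Omega$. The isometry $\gamma\gamma'$ has a fixed point, so its inverse is a limit of its positive powers. Hence $\gamma^{-1}\in\overline\Gamma$, and $\overline\Gamma$ is a Lie group. Its translations form a closed $K$-invariant subgroup of $\C^d$. If this subgroup is nonzero, then it contains a sphere, so it is $\C^d$ and $\overline\Gamma=K\ltimes\C^d$.

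Otherwise $L$ is injective on $\overline\Gamma$. Discrete groups of Euclidean motions are virtually abelian by Bieberbach's theorem, while $K^0$ is not abelian. So the identity component $\Gamma^0$ of $\overline\Gamma$ is nontrivial, and its Lie algebra embeds in $\mathfrak u(d)$. If $\Gamma^0$ is not abelian, then $N:=[\Gamma^0,\Gamma^0]$ is compact and has a fixed point. If $N:=\Gamma^0$ is abelian, then $\overline{L(N)}$ is a torus normalized, hence centralized, by $K^0$, so it consists of scalars. A nontrivial element of $N$ then has a unique fixed point, which is fixed by $N$. In both cases the fixed points of $N$ form a nonempty proper affine subspace invariant under $\Gamma$. By irreducibility it is a point.
\end{proof}

\begin{proposition}\label{prop:transl}
If $\overline\Gamma=K\ltimes\C^d$, then every $f\in\cS(V)$ is affine.
\end{proposition}

\begin{proof}
We first show that $V$ is nondegenerate. Let $z_n\to z$ be distinct points of a compact set $Z$, with $(z_n-z)/|z_n-z|\to v$. Take $h_1,\dots,h_N\in V$ with distinct orders $m_i$ at $0$. Choose $g\in\overline\Gamma$ such that $g(z)=0$ and no leading term of an $h_i$ vanishes at $L(g)v$. Then $|h_i(g(z_n))|\asymp|z_n-z|^{m_i}$, so the $h_i$ are independent on $g(Z)$. They remain independent on $\gamma(Z)$ for $\gamma\in\Gamma$ close to $g$, and \eqref{eq:mono} gives $\dim V|_Z\ge N$.

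If $f$ is not affine, then its derivative is unbounded. So there are points $x,y$ with $|f(x)-f(y)|>10\eps$, where $\eps:=|x-y|>0$. Let $\cA$ consist of the paths that start within $\eps$ of $f(x)$ and end when they first reach distance $5\eps$ from their starting point. Each has two non-overlapping subpaths whose endpoints are at distance $\eps$. The group $\overline\Gamma$ is transitive on pairs of points at distance $\eps$. By compactness, finitely many $\gamma\in\Gamma$ suffice to bring every such pair of endpoints as close to $(x,y)$ as we wish. The image of the subpath under $f\circ\gamma$ then begins with a path in $\cA$. This contradicts Lemma~\ref{lem:paths}.
\end{proof}

When there is a common fixed point, we argue with spherical means instead of orbits.

\begin{proposition}\label{prop:compact}
Suppose that $\Gamma\subset{\rm U}(d)$. If $uC_f$ is bounded on $V$ for some $u\not\equiv0$, then $f$ is affine.
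\end{proposition}

\begin{proof}
The function $\Phi(z):=\log\Delta_1(z)$ is plurisubharmonic, and
\begin{equation}\label{eq:Phi}
\Phi\circ g+\log|v|\le\Phi+\log\|vC_g\|
\end{equation}
whenever $vC_g$ is bounded. Let $S_x$ be the sphere $|z|=e^x$, and let $\chi(x)$ be the mean of $\Phi$ on $S_x$. Then $\chi$ is convex and nondecreasing. If $h\in V$ has order $m$ at $0$, then $\chi(x)\ge mx-C_h$ for all real $x$. In particular $\chi(x)/x\to\infty$ as $x\to\infty$. After rescaling the quasi-norm, we may assume that $\chi(0)\ge1$.

\smallskip
\emph{Step 1. For each $y\ge1$ there is a pluriharmonic function $P$ on $|z|<e^y$ such that, for $0<\eps<1/2$,}
\begin{equation}\label{eq:radial}
|\Phi(z)-P(z)-\chi(\log|z|)|\le C\eps^{-C}\chi(y)^{1/2}\qquad(0<|z|\le e^{y-2\eps}),
\end{equation}
\emph{with $C$ independent of $y$ and $\eps$.}

Let $\Pi$ be integration over $S_y$ against the kernel $2\Re(1-e^{-2y}\langle z,\zeta\rangle)^{-d}-1$ and the normalized measure. By the Cauchy--Szeg\H o formula, $\Pi$ reproduces pluriharmonic functions. It commutes with unitary maps, and its kernel is $O(\eps^{-d})$ for $|z|\le e^{y-\eps}$. Put $P:=\Pi\Phi-\chi(y)$ and $\Psi:=\Phi-P$. Since $P(0)=0$, the spherical means of $\Psi$ are given by $\chi$.

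Fix a finite $\eps_0$-net of $K$ contained in $\Gamma$. For $a$ in this net, with $vC_a$ bounded and $v$ zero-free, the function
\[
\Theta:=\Phi+\log\|vC_a\|-\Phi\circ a-\log|v|
\]
is nonnegative by \eqref{eq:Phi}. Its mean on $S_y$ is $\log\|vC_a\|-\log|v(0)|$, which does not depend on $y$. Since $\Psi-\Psi\circ a=\Theta-\Pi\Theta$, we obtain
\begin{equation}\label{eq:almostinv}
\Psi\circ a\le\Psi+C\eps^{-d}\qquad(|z|\le e^{y-\eps}).
\end{equation}

Let $m(x):=\max_{S_x}\Psi$ and $\omega(x):=m(x)-\min_{S_x}\Psi$. For $x\le y-2\eps$, put $\nu:=(m(x+\eps)-m(x)+1)/\eps$. By convexity, $m(x+1/\nu)\le m(x)+1$. Now $e^\Psi$ is a supremum of moduli of holomorphic functions. Cauchy's estimate therefore gives $\Psi\ge m(x)-2$ on a ball of radius $e^x/(C\nu)$ centered on $S_x$. By Lemma~\ref{lem:SK}, every point of $S_x$ is moved into this ball by a word of length at most $C\nu^{1/2}$ in the net. So \eqref{eq:almostinv} gives $\omega(x)\le C\eps^{-d}\nu^{1/2}$. In particular, $\omega$ is locally bounded on $(-\infty,y)$.

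Since $\chi(x+\eps)-\chi(x)\le\chi(y)-\chi(y-\eps)\le\chi(y)$, we have $\eps\nu\le\omega(x+\eps)+2\chi(y)$. Thus $b(x):=1+\omega(x)\chi(y)^{-1/2}$ satisfies
\[
b(x)\le C\eps^{-d-1}b(x+\eps)^{1/2}.
\]
Iterating this with the increments $\eps/2,\eps/4,\dots$ gives $b(x)\le C\eps^{-2d-2}$, which proves \eqref{eq:radial}.

\smallskip
\emph{Step 2.} Suppose that $f$ is not affine. Let $M(s):=\max_{S_s}\log|f|$. Let $T(s)$ and $\Xi(s)$ be the means on $S_s$ of $\log^+|f|$ and $\chi(\log^+|f|)$. If $f$ is a polynomial map, then $T(s)=s\deg f+O(1)$. Otherwise $T(s)/s\to\infty$, because $M(s)\le CT(s+1)$. So for large $s$ the slope of $M$ is at least $1$, $T(s)\ge3s/2$, and by Jensen's inequality
\begin{equation}\label{eq:Xi}
\Xi(s)\ge\chi(T(s))\ge\tfrac32\chi(s)-C,\qquad T(s)=o(\Xi(s)).
\end{equation}

By Borel's growth lemma, there are arbitrarily large $s$ with $\Xi(s+3\eps)\le2\Xi(s)$, where $\eps:=(\log\Xi(s))^{-2}$. For such $s$ put $y:=M(s+2\eps)$, so that $M(s)\le y-2\eps$. The function $\chi(\log^+|f|)$ is nonnegative and subharmonic, so the Poisson formula gives $\chi(y)\le C\eps^{-2d}\Xi(s+3\eps)$. Hence the right side of \eqref{eq:radial} is $o(\Xi(s))$.

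By \eqref{eq:radial}, $\Phi$ is finite, and hence bounded, on the fixed sphere $|z|=|f(0)|+1$. So $P=o(\Xi(s))$ on this sphere, and the maximum principle gives $P(f(0))=o(\Xi(s))$. Now average \eqref{eq:Phi} for $uC_f$ over $S_s$. The mean of $\log|u|$ is bounded below, and the mean of $P\circ f$ is $P(f(0))$. So the mean of $\chi(\log|f|)$ is at most $\chi(s)+o(\Xi(s))$.

Finally, $\chi(t)\ge\chi(t^+)-C(1+t^-)$ for all real $t$, and the mean of $\log^-|f|$ is at most $T(s)+C$. Therefore $(1-o(1))\Xi(s)\le\chi(s)$, which contradicts \eqref{eq:Xi}.
\end{proof}

\section{The contracting case}\label{sec:contr}

In this section we assume \ref{caseII} and keep its notation.

\begin{lemma}\label{lem:nondeg}
The space $V$ is nondegenerate.
\end{lemma}

\begin{proof}
Let $Z$ be infinite and $N\ge1$. Using Lemma~\ref{lem:renorm}(1) repeatedly, choose $h_1,\dots,h_N\in V$ and a sequence $m\to\infty$ along which multiples of $h_i\circ A^m$ converge to nonzero polynomials $P_i$, with $\ord_0h_{i+1}>\deg P_i$. The $P_i$ then have distinct degrees. The Zariski closure of $Z$ in $\PP^d$ has a point $[v]$ at infinity. Choose $\gamma\in\Gamma$ such that the top-degree part of no $P_i$ vanishes at $L(\gamma)v$. The top-degree part of a nontrivial combination of the $P_i\circ\gamma$ does not vanish at $v$, so the combination does not vanish identically on $Z$. Hence the $h_i$ are independent on $A^m\gamma(Z)$ for large $m$, and \eqref{eq:mono} gives $\dim V|_Z\ge N$.
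\end{proof}

Identify $x\in\cX:=\Aff(W,W')$ with its graph, an affine subspace of $\C^d$. For $w\in W$, write $x[w]:=w+x(w)$ for the point of $x$ above $w$. The origin of $\cX$ is the plane $W$, and $A$ acts linearly on $\cX$ with spectral radius less than $1$. Let $Y:=(G\cdot W)\cap\cX$. Let $B\subset Y$ be a coordinate ball centered at $W$, relatively compact in a larger one, and let $B'$ be the concentric ball of a quarter of the radius. If $W=\C^d$, then all these sets are a single point. By \ref{G1} and transitivity,
\begin{equation}\label{eq:cone}
\text{the linear planes in $B$ cover a neighborhood of $\PP(W)$ in $\PP^{d-1}$.}
\end{equation}

Let $\mathcal H$ be the set of $\gamma\in\Gamma$ with $\|L(\gamma)\|\le1/2$ and $\gamma\overline B\subset B'$. It contains a power $A_1$ of $A$. If $g$ is a product of $n$ elements of $\mathcal H$, then $|g(0)|$ is bounded in terms of the letters alone, independently of $n$. Moreover, the Schwarz lemma gives
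\begin{equation}\label{eq:schwarz}
\diam\varphi(gB)\le2^{-n}\diam\varphi(B)
\end{equation}
for every bounded, possibly vector-valued, holomorphic function $\varphi$ on $B$.

The next lemma is a two-constants theorem for the limit set of a suitable finite part of $\mathcal H$.

\begin{lemma}\label{lem:twoconst}
There are a finite set $\Sigma\subset\mathcal H$ containing $A_1$ and a number $0<\theta<1$ with the following property. For $\varphi$ holomorphic near $\overline B$, put
\[
\mu_n:=\max_{g\in\Sigma^n}\,\sup_{gB}\,\log|\varphi|,\qquad
\mu_\infty:=\sup_{n\ge1}\,\max_{g\in\Sigma^n}\,\log|\varphi(gW)| .
\]
Then $\mu_n\le\theta^n\mu_0+(1-\theta^n)\mu_\infty$ for all $n\ge1$.
\end{lemma}

\begin{proof}
We may assume that $\dim Y>0$. We first claim that for each plurisubharmonic $\psi\not\equiv-\infty$ on $B$ there is $\gamma\in\mathcal H$ with
\begin{equation}\label{eq:half}
\max_{\gamma\overline B}\psi-\sup_{\gamma B'}\psi<\tfrac12 .
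\end{equation}
Choose $\kappa>0$ such that $A_1^jB'$ contains the ball of radius $e^{-\kappa j}$ about $W$ for all large $j$. By Siu's theorem \cite{Siu}, the points at which the Lelong number of $\psi$ is at least $1/(4\kappa)$ form a proper analytic subset of $B$. By Lemma~\ref{lem:renorm}(2), there is $\gamma_1\in\Gamma$ such that $\gamma_1W$ lies in $B'$ but outside this subset. Put $\gamma_j:=\gamma_1A_1^j$ for $j\ge2$. For large $j$ we have $\gamma_j\in\mathcal H$ and $\sup_{\gamma_jB'}\psi\ge-j/4$, since Lelong numbers do not depend on coordinates. On the other hand, $\gamma_{j+1}\overline B\subset\gamma_jB'$. If \eqref{eq:half} failed for all large $j$, we would get $\sup_{\gamma_jB'}\psi\le C-j/2$. This proves the claim.

The plurisubharmonic functions $\psi\le0$ on $B$ with $\max_{\overline{B'}}\psi\ge-1$ form a compact subset of $L^1_{\rm loc}(B)$. In this topology the maximum on a compact set is upper semicontinuous, by Hartogs' lemma, and the supremum on an open set is lower semicontinuous; see \cite[Section~3.2]{Hor}. So there are a finite set $\Sigma\subset\mathcal H$, containing $A_1$, and $C_0\ge1$ such that each of these functions satisfies \eqref{eq:half} and $\sup_{\gamma B'}\psi>-C_0$ for some $\gamma\in\Sigma$.

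Write $\osc\psi:=\sup_B\psi-\sup_{B'}\psi$. By scaling, for every plurisubharmonic $\psi\not\equiv-\infty$ bounded above on $B$ there is $\gamma\in\Sigma$ with
\[
\osc(\psi\circ\gamma)\le\tfrac12\osc\psi,\qquad
\sup_B\,\psi\circ\gamma\ge\sup_B\psi-C_0\osc\psi .
\]
Apply this repeatedly, starting from $\psi=\log|\varphi\circ g|$ with $g\in\Sigma^n$ and $\varphi\not\equiv0$. Since $\limsup_j\mu_j\le\mu_\infty$ by \eqref{eq:schwarz}, we obtain $\mu_\infty\ge\sup_B\psi-2C_0\osc\psi$. With $\theta:=1-1/(2C_0)$, this reads
\[
\sup_{B'}\psi\le\theta\sup_B\psi+(1-\theta)\mu_\infty .
\]
Hence $\mu_{n+1}\le\theta\mu_n+(1-\theta)\mu_\infty$ for all $n\ge0$, and the lemma follows.
\end{proof}

We now locate points near which a non-affine map behaves like a monomial. We put $\deg f=\infty$ if $f$ is not a polynomial map.

\begin{lemma}\label{lem:WV}
Let $f:\C^d\to\C^d$ be holomorphic with $\deg f>10$. There are a constant $C_1\ge3$ and a sequence of tuples $(g,c,w_*,\tau,\nu)$, with $g\in\Gamma$, $c,w_*\in W$ and $\tau,\nu>0$, such that
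\[
R:=|w_*-c|,\qquad\delta:=\tau^{-C_1},\qquad F:=e^{-\tau}f\circ g
\]
satisfy the following along the sequence.
\begin{enumerate}[label={\rm (\arabic*)}]
\item $\tau\to\infty$, $\nu\to\nu_\infty\in[\deg f,\infty]$, $\nu\le4\tau^2$, $1\le R\le e^{\tau/2}$, and $|c|=o(R)$.
\item $|F(w_*)|\to1$.
\item $|F(z)|\le e^{t+o(1)}$ whenever $|\pi z-c|=Re^{t/\nu}$ and $|z-\pi z|\le\delta R$, uniformly for $t$ in bounded subsets of $\mathbb R$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: growth on the limit set.} Define
\[
H(s):=\sup\bigl\{\log|f((gW)[w])|:g\in\textstyle\bigcup_{n\ge1}\Sigma^n,\ w\in W,\ |w|\le e^s\bigr\}.
\]
This function is convex and nondecreasing. We claim that for $g\in\Sigma^n$, $x\in gB$ and $w\ne0$,
\begin{equation}\label{eq:cross}
\log|f(x[w])|\le C\theta^n+(1-\theta^n)\,H\Bigl(\frac{\log|w|}{1-\theta^n}\Bigr).
\end{equation}
Fix a unit covector $\xi$, a unit vector $v\in W$ and an integer $j\ge1$, and expand
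\[
\xi\bigl(f(x[\zeta v])\bigr)^j=\sum_N\varphi_N(x)\zeta^N .
\]
By Cauchy's estimate, $\varphi_N$ has $\mu_0\le jC$ and $\mu_\infty\le jH(s)-Ns$ for every $s$. Apply Lemma~\ref{lem:twoconst} to each $\varphi_N$, and sum the series for $|\zeta|<e^{(1-\theta^n)s}$. Taking $j$-th roots and letting $j\to\infty$ gives \eqref{eq:cross}.

In particular $H\not\equiv-\infty$. Let $H'$ be the right derivative of $H$, and put $\nu_\infty:=\lim_{s\to\infty}H'(s)$. If $\nu_\infty<\infty$ and $g\in\Sigma$, then \eqref{eq:cross} and \eqref{eq:cone} show that $f$ has degree at most $\nu_\infty$ on an open set of lines through $g(0)$. Hence $\nu_\infty\ge\deg f$.

\smallskip
\emph{Step 2: good radii.} There are a sequence $s\to\infty$ and numbers $\nu\to\nu_\infty$ such that, with $\tau:=H(s)$,
\begin{equation}\label{eq:good}
\nu\le4\tau^2,\qquad H(s+t/\nu)=\tau+t+o(1)\quad\text{locally uniformly in }t .
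\end{equation}
If $\nu_\infty<\infty$, take $\nu=\nu_\infty$ and any sequence. If $\nu_\infty=\infty$, there are arbitrarily large $s_0$ such that $\nu:=H'(s_0)$ satisfies $H'(s_0+\nu^{-1/2})\le\nu+\nu^{3/4}$. Otherwise the sequence $s_{i+1}=s_i+H'(s_i)^{-1/2}$, started far enough, would have $H'(s_i)\ge i^4/C$ and yet be bounded. Take $s:=s_0+\frac12\nu^{-1/2}$. Then $\tau\ge\frac12\nu^{1/2}$, and \eqref{eq:good} follows. Note also that $s\le\tau/10$ eventually.

Let $n$ be the least integer with $\theta^n\le\tau^{-4}$. Then $n=O(\log\tau)$ and $\theta^ns\nu\to0$. By \eqref{eq:cross} and \eqref{eq:good},
\begin{equation}\label{eq:upper}
\log|f(x[w])|\le\tau+t+o(1)\qquad(g'\in\Sigma^n,\ x\in g'B,\ |w|\le e^{s+t/\nu}),
\end{equation}
locally uniformly in $t$.

\smallskip
\emph{Step 3: a short word that nearly attains the supremum.} Choose a word $g_*$ and $w_1\in W$ with $|w_1|=e^s$ and $\log|f((g_*W)[w_1])|=\tau-o(1)$. Since $A_1W=W$, we may assume that $g_*=g'g''g'''$, where $g',g''\in\Sigma^n$ and $g'''$ is a word. By \eqref{eq:upper}, the function $x\mapsto e^{-\tau}f((g'x)[w_1])$ is bounded by $2$ on $B$. Both $g''g'''W$ and $g''W$ lie in $g''B$, so by \eqref{eq:schwarz} its values at these two planes differ by $o(1)$. Put $g:=g'g''$, and let $w_*\in W$ be the point with $\pi g(w_*)=w_1$. This gives (2).

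By \ref{caseII}, we have $\pi g(w)=\beta U(w-c)$ for $w\in W$, where $\beta>0$, $U\in K$ and $c\in W$. Since $g$ has length $O(\log\tau)$ and $gW\in B$, we have $\tau^{-C}\le\beta\le1$. Moreover $R=e^s/\beta$ and $\beta|c|=|\pi g(0)|\le C$. This gives (1).

Choose $C_1\ge3$ so that $\delta\nu/\beta\to0$, and let $z$ be as in (3). Then $|\pi z|\asymp R$, so by \eqref{eq:cone} the point $z$ eventually lies on a plane of $B$. Hence $g(z)=x[\pi g(z)]$ for some $x\in gB\subset g'B$. Finally,
\[
|\pi g(z)|\le\beta Re^{t/\nu}+\delta R=e^{s+(t+o(1))/\nu},
\]
and (3) follows from \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case \ref{caseI}, the theorem follows from Lemma~\ref{lem:euclid} and Propositions~\ref{prop:transl} and~\ref{prop:compact}. So assume \ref{caseII}, and suppose that $f\in\cS(V)$ is not affine.

If $f$ is a polynomial map with top-degree part $f_0$, then $f_0\circ L(\gamma)\circ f_0\not\equiv0$ for some $\gamma\in\Gamma$, by transitivity and Zariski density. The map $f\circ\gamma\circ f\in\cS(V)$ has degree $(\deg f)^2$. We may therefore assume that $\deg f>\max(d,10)$. We use the notation of Lemma~\ref{lem:WV}, and all limits are taken along its sequence. Fix $0<\theta_0<1$ with $\|A|_{W'}\|\le\theta_0\rho$.

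\smallskip
\emph{Case 1: $\dim W=1$.} Identify $W$ with $\C$, and parametrize
\[
z=c+(w_*-c)e^{t/\nu}+\delta R\eta\qquad(t\in\C,\ \eta\in W',\ |\eta|<1).
\]
By Lemma~\ref{lem:WV}(3), a subsequence of the maps $(t,\eta)\mapsto F(z)$ converges locally uniformly to a map whose norm is at most $|e^t|$. Equality holds at $(0,0)$, by Lemma~\ref{lem:WV}(2). By the maximum principle, the limit is $e^tv$ for a unit vector $v$.

Choose $\gamma\in\Gamma$ with $\pi L(\gamma)v\ne0$. Choose $m$ with $\rho R<\rho^me^\tau\le R$, so that $m\ge\tau/C$. The map $\widetilde f:=A^m\circ\gamma\circ f\circ g$ belongs to $\cS(V)$. Along a further subsequence there is a constant $b\ne0$ such that, locally uniformly in $(t,\eta)$,
\[
\pi\widetilde f(z)=(w_*-c)(be^t+o(1)),\qquad
(I-\pi)\widetilde f(z)=O(\theta_0^mR)=o(\delta R).
\]
Divide the two components of $\widetilde f(z)-z$ by $w_*-c$ and by $\delta R$. The resulting maps converge to
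\[
(t,\eta)\mapsto(be^t-e^{t/\nu_\infty},\,-\eta),
\]
where $1/\infty=0$. The limit has a nondegenerate zero at $t=-(1-1/\nu_\infty)^{-1}\log b$, $\eta=0$. Hence $\widetilde f$ eventually has a fixed point whose parameters tend to this zero.

At the fixed point, the diagonal blocks of ${\rm d}\widetilde f$ on $W$ and $W'$ are $\nu(1+o(1))$ and $o(1)$. The trace therefore has modulus greater than $d$, and there is an eigenvalue of modulus greater than $1$. By Theorem~\ref{thm:local}, $V$ is finite-dimensional on a manifold of positive dimension. This contradicts Lemma~\ref{lem:nondeg}.

\smallskip
\emph{Case 2: $\dim W\ge2$.} By irreducibility there are a finite set $\Gamma_*\subset\Gamma$ and $C_2\ge1$ such that, for all $z$,
\[
C_2^{-1}|z|\le\max_{\gamma\in\Gamma_*}|\pi L(\gamma)z|\le C_2|z| .
\]
Fix $D\ge1$ with $C_2^2e^{-D}/\rho<e^{-D/2}$. Let $\cA$ be the family of paths in the shell
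\[
\tfrac12e^{\tau-2D}\le|z|\le\tfrac12e^\tau
\]
that join its two boundary spheres, in either direction. We show that Lemma~\ref{lem:paths} applies when $\tau$ is large.

Choose $\gamma_1,\dots,\gamma_J\in\Gamma$ with $\pi L(\gamma_i)|_W=\beta_ia_i$, where $\beta_i>0$ and the $a_i$ form an $\eps_0$-net of $K$. Put $m:=\lfloor\sqrt\tau\rfloor$. The elements $U_0^ma_i$ also form an $\eps_0$-net of $K$. Let $n=O((\log\tau)^C)$ be an integer admissible in Lemma~\ref{lem:SK} for $\eps=\delta^2$. Consider the elements
\[
\omega=A^{m'}(A^m\gamma_{i_1})\cdots(A^m\gamma_{i_{Jn}})A^m\gamma\in\Gamma,
\]
where $\gamma\in\Gamma_*$ and each index occurs exactly $n$ times. The number
\[
\Lambda:=\rho^{m'+m(Jn+1)}(\beta_1\cdots\beta_J)^n
\]
does not depend on the order of the indices. We only use exponents $m'$ with $\Lambda\asymp Re^{-\tau}$. Since $mn=o(\tau)$ and $R\le e^{\tau/2}$, they satisfy $m'\ge\tau/C$. For each $\tau$ there are finitely many such $\omega$.

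We have $A^m=\rho^m(U_0^m\pi+O(\theta_0^m))$. The maps $A^m\gamma_i$ and $A^m\gamma$ send the unit ball into itself, so $|\omega(0)|\le\rho^{m'}$. Since $C^n\theta_0^m$ and $\rho^{m'}$ are smaller than every power of $\tau$, we obtain
\begin{equation}\label{eq:steer}
\omega(z)=\Lambda\,U_\omega\,\pi L(\gamma)z+o(\delta^2R)\qquad(|z|\le e^\tau),
\end{equation}
where $U_\omega:=U_0^{m'}(U_0^ma_{i_1})\cdots(U_0^ma_{i_{Jn}})U_0^m$.

Cut a path of $\cA$ at a point of the sphere $|z|=\frac12e^{\tau-D}$. Let $\sigma$ be either of the two pieces. Its endpoints $z_0,z_1$ satisfy $|z_1|=e^D|z_0|$. Choose $\gamma\in\Gamma_*$ with $|\pi L(\gamma)z_1|\ge|z_1|/C_2$, and then choose $m'$ with
\[
|w_*|\le\Lambda|\pi L(\gamma)z_1|<|w_*|/\rho .
\]
By the choice of $D$, we have $\Lambda|\pi L(\gamma)z_0|<e^{-D/2}|w_*|$. So $\sigma$ contains a point $z_*$ with $\Lambda|\pi L(\gamma)z_*|=|w_*|$. By Lemma~\ref{lem:SK} and \eqref{eq:steer}, the indices can be ordered so that $|\omega(z_*)-w_*|\le2\delta^2R$.

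Since $\delta\nu\to0$, Lemma~\ref{lem:WV}(3) gives $|F|\le2$ on the ball of radius $\delta R$ about $w_*$. By Lemma~\ref{lem:WV}(2) and Cauchy's estimate,
\[
|F(\omega(z_*))|>\tfrac12 .
\]
As $z$ moves along $\sigma$ from $z_0$ to $z_*$, the quantity $|\pi\omega(z)-c|/R$ goes from at most $e^{-D/2}+o(1)$ to at least $1-2\delta^2$. Since $\nu\ge10$ and $\delta^2\nu\to0$, it equals $e^{-3D/\nu}$ at some point $z$. By \eqref{eq:steer}, $\omega(z)$ lies within $\delta R$ of $W$. So Lemma~\ref{lem:WV}(3) gives
\[
|F(\omega(z))|\le e^{-3D+o(1)}<\tfrac12e^{-2D}.
\]
Hence $f\circ g\circ\omega$ maps a subpath of $\sigma$ to a path in $\cA$.

All these estimates are uniform in the path. Fix one sufficiently large $\tau$, and let $\cF$ be the finite set of maps $f\circ g\circ\omega$. By Lemma~\ref{lem:paths}, $V$ is not nondegenerate, which contradicts Lemma~\ref{lem:nondeg}.
\end{proof}

\section{Spaces with non-affine symbols}\label{sec:counter}

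\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $Z\subset\C^d$ be the cone over a nonempty proper invariant algebraic set. Keeping only the components of top dimension, we may assume that $Z$ has pure dimension. Then $AZ=Z$ for all $A\in\cG$. Choose $v\in Z\setminus\{0\}$ and a nonzero homogeneous polynomial $q$ of degree $n\ge2$ that vanishes on $Z$. Put
\[
f(z):=q(z)v .
\]
Then $f(\C^d)\subset Z$ and $f(Z)=\{0\}$.

The norm $|z|_*:=\sup_{A\in\cG\cup\{I\}}|Az|$ satisfies $|Az|_*\le|z|_*$ for all $A\in\cG$. Let $V$ be the space of entire functions $h$ with
\[
\|h\|^2:=\int_{\C^d}|h|^2e^{-|z|_*^{n+1}}\,d{\rm vol}+\int_Z|h|^2e^{-|z|_*}\,d{\rm vol}_Z<\infty .
\]
It is a Hilbert space with continuous inclusion in $\cO(\C^d)$, and it contains the polynomials. A change of variables shows that each $C_A$ is bounded.

The sub-mean value inequality on analytic sets, applied to balls of radius $1$, gives $|h(z)|^2\le Ce^{|z|_*}\|h\|^2$ for $z\in Z$. Hence $|h(f(z))|^2\le Ce^{C|z|^n}\|h\|^2$ on $\C^d$, while $h\circ f=h(0)$ on $Z$. So $C_f$ is bounded.
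\end{proof}

\begin{example}
Here is an explicit counterexample to the conjecture. Let $V\subset\cO(\C^2)$ have the orthogonal basis $z^aw^b$ with $\|z^aw^b\|^2=\max(a,b)!$. The diagonal unitary matrices and the coordinate swap act isometrically, so \eqref{eq:span} holds. For $f(z,w)=(zw,0)$, the operator $C_f$ sends $z^a$ to $z^aw^a$ and kills the other monomials. Thus $\|C_f\|=1$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:auto}]
The construction is modeled on Nagata's automorphism \cite{Nag}. Let $q(z):=z_1^2+\dots+z_d^2$, and let $N$ be a nonzero complex skew-symmetric matrix. If $d\ge3$, take $N$ nilpotent. Put
\[
f(z):=\tfrac12\exp\bigl(q(z)N\bigr)z .
\]
Since $\exp(tN)$ preserves $q$, the map $2f$ has the inverse $z\mapsto\exp(-q(z)N)z$. So $f$ is a non-affine automorphism, it is polynomial when $N$ is nilpotent, and $q\circ f=q/4$.

Let $\mathcal M$ be the semigroup generated by $f$ and the maps $aU$, with $0<a\le1$ and $U\in{\rm O}(d)$. The maps $aU$ increase neither $|z|$ nor $|q(z)|$. Hence every $g\in\mathcal M$ satisfies
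\[
|g(z)|\le|z|\exp\Bigl(\|N\|\,|q(z)|\sum_{j\ge0}4^{-j}\Bigr)\le|z|e^{C|z|^2}.
\]
Let $V$ be the Banach space of entire functions $h$ with
\[
\|h\|:=\sup_{g\in\mathcal M}\,\sup_{z\in\C^d}|h(g(z))|e^{-|z|^3}<\infty .
\]
The inclusion in $\cO(\C^d)$ is continuous, since $\mathcal M$ contains the identity. By the above bound, $V$ contains the polynomials. Finally, $\|C_g\|\le1$ for all $g\in\mathcal M$.
\end{proof}

\begin{remark}\label{rem:zeros}
In one variable, affine rigidity holds for every weight $u\not\equiv0$ \cite[Corollary~1.8]{I26}. The proof of Proposition~\ref{prop:compact} gives the same conclusion for $d\ge2$ whenever $\dim V=\infty$ and $\cS(V)$ contains a projectively minimal set of linear unitary maps. We do not know whether zeros of $u$ can be allowed in Theorem~\ref{thm:main} in general. In the contracting case, one would have to exclude that $u$ vanishes along all the expanding curves, as it does in Example~\ref{ex:weight}.
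\end{remark}

\begin{thebibliography}{99}

\bibitem{BP}
E.~Bombieri and J.~Pila.
\newblock The number of integral points on arcs and ovals.
\newblock {\em Duke Math. J.}, 59:337--357, 1989.

\bibitem{CMS}
B.~J. Carswell, B.~D. MacCluer, and A.~Schuster.
\newblock Composition operators on the Fock space.
\newblock {\em Acta Sci. Math. (Szeged)}, 69:871--887, 2003.

\bibitem{CCKT}
H.~R. Cho, B.~R. Choe, H.~Koo, and P.~T. Tien.
\newblock The rigidity phenomenon for weighted composition operators on the Fock spaces.
\newblock arXiv:2611.26206, 2026.

\bibitem{DN}
C.~M. Dawson and M.~A. Nielsen.
\newblock The Solovay--Kitaev algorithm.
\newblock {\em Quantum Inf. Comput.}, 6:81--95, 2006.

\bibitem{Goto}
M.~Got\^o.
\newblock A theorem on compact semi-simple groups.
\newblock {\em J. Math. Soc. Japan}, 1:270--272, 1949.

\bibitem{HHT}
P.~V. Hai, V.~N. Huy, and P.~T. Tien.
\newblock Analytic tools and weighted composition operators on Paley--Wiener spaces.
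\newblock arXiv:2611.21261, 2026.

\bibitem{Hay}
W.~K. Hayman.
\newblock The local growth of power series: a survey of the Wiman--Valiron method.
\newblock {\em Canad. Math. Bull.}, 17:317--358, 1974.

\bibitem{Hor}
L.~H\"ormander.
\newblock {\em Notions of Convexity}.
\newblock Birkh\"auser, Boston, 1994.

\bibitem{IIS22}
M.~Ikeda, I.~Ishikawa, and Y.~Sawano.
\newblock Boundedness of composition operators on reproducing kernel Hilbert spaces with analytic positive definite functions.
\newblock {\em J. Math. Anal. Appl.}, 511:126048, 2022.

\bibitem{I23}
I.~Ishikawa.
\newblock Bounded composition operators on functional quasi-Banach spaces and stability of dynamical systems.
\newblock {\em Adv. Math.}, 424:109048, 2023.

\bibitem{I26}
I.~Ishikawa.
\newblock Dynamical rigidity for weighted composition operators on holomorphic function spaces.
\newblock arXiv:2604.03965, 2026.

\bibitem{Kup}
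G.~Kuperberg.
\newblock Breaking the cubic barrier in the Solovay--Kitaev algorithm.
\newblock arXiv:2306.13158, 2023.

\bibitem{LLYZ}
Z.~Lin, Y.~Lu, R.~Yang, and C.~Zu.
\newblock Finite sums of weighted composition operators on the Fock space.
\newblock arXiv:2611.19948, 2026.

\bibitem{Nag}
M.~Nagata.
\newblock {\em On Automorphism Group of $k[x,y]$}.
\newblock Kinokuniya, Tokyo, 1972.

\bibitem{PV}
V.~Yu. Protasov and A.~S. Voynov.
\newblock Matrix semigroups with constant spectral radius.
\newblock {\em Linear Algebra Appl.}, 513:376--408, 2017.

\bibitem{RR}
H.~Radjavi and P.~Rosenthal.
\newblock {\em Simultaneous Triangularization}.
\newblock Springer, New York, 2000.

\bibitem{Siu}
Y.-T. Siu.
\newblock Analyticity of sets associated to Lelong numbers and the extension of closed positive currents.
\newblock {\em Invent. Math.}, 27:53--156, 1974.

\bibitem{SS17}
J.~Stochel and J.~B. Stochel.
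\newblock Composition operators on Hilbert spaces of entire functions with analytic symbols.
\newblock {\em J. Math. Anal. Appl.}, 454:1019--1066, 2017.

\bibitem{Var}
P.~P. Varj\'u.
\newblock Random walks in compact groups.
\newblock {\em Doc. Math.}, 18:1137--1175, 2013.

\end{thebibliography}

\end{document}
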